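\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\bj}{\mathbf j}
\newcommand{\be}{\mathbf e}

\begin{document}
\title{\Large Monochromatic Hamiltonian $t$-tight Berge-cycles\\ with the optimal number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dorbec, Gravier and S\'ark\"ozy conjectured that for fixed $r>t\ge2$ and large $n$, every $(r-t+1)$-edge coloring of the complete $r$-uniform hypergraph $K_n^r$ contains a monochromatic Hamiltonian $t$-tight Berge-cycle. We prove this conjecture for all $r$ and $t$. The number of colors cannot be increased. The conjecture was known for $t=2$ and for $(r,t)=(4,3)$, and the best general result for $t\ge3$ allowed $\lfloor\frac{r-2}{t-1}\rfloor$ colors.
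\end{abstract}

\section{\normalsize Introduction}

Let $r\ge t\ge2$. An $r$-uniform \emph{$t$-tight Berge-cycle} $C_n^{(r,t)}$ consists of a cyclic sequence of distinct vertices $v_1,\dots,v_n$ and distinct edges $e_1,\dots,e_n$ with $\{v_i,\dots,v_{i+t-1}\}\subseteq e_i$ for all $i\in\mathbb Z_n$. It is \emph{Hamiltonian} if the sequence includes every vertex of the host hypergraph. The notion comes from \cite{DGS}. It gives Berge-cycles for $t=2$ and tight cycles for $t=r$.

The Ramsey number $R_c(C_n^{(r,t)})$ is the least $N$ such that every $c$-edge coloring of $K_N^r$ contains a monochromatic $C_n^{(r,t)}$. It is at least $n$, and two conjectures describe when equality holds.

\begin{conjecture}[Gy\'arf\'as, Lehel, S\'ark\"ozy and Schelp \cite{GLSS}]\label{c1}
For fixed $r\ge2$ and large $n$, every $(r-1)$-edge coloring of $K_n^r$ has a monochromatic Hamiltonian Berge-cycle.
\end{conjecture}

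\begin{conjecture}[Dorbec, Gravier and S\'ark\"ozy \cite{DGS}]\label{c2}
For fixed $c,t\ge2$ and $r\ge c+t-1$ and large $n$, every $c$-edge coloring of $K_n^r$ has a monochromatic Hamiltonian $t$-tight Berge-cycle.
\end{conjecture}

The bound in Conjecture \ref{c2} is sharp \cite{DGS}. Indeed, let $c=r-t+2$ and fix vertices $v_1,\dots,v_{c-1}$. Color an edge by the least $i$ such that it misses $v_i$, and by $c$ if there is no such $i$. A color $i<c$ does not cover $v_i$. In a cycle of color $c$, any $t$ consecutive vertices include some $v_i$, so its length is at most $t(c-1)$.

For general parameters, the conclusion of Conjecture \ref{c2} was proved for $r\ge ct+1$ in \cite{DGS}, and for $r\ge c(t-1)+2$ by Omidi and Maherani \cite{OM}. To our knowledge, the latter has remained the best general bound for $t\ge3$. Conjecture \ref{c1}, which is the case $t=2$, was proved asymptotically in \cite{GSS3} and exactly by Omidi \cite{O}. Bustamante, Corsten and Frankl \cite{BCF} proved an analogue of Conjecture \ref{c2} for paths in countably infinite hypergraphs. For small parameters, the cases $(c,t,r)=(2,2,3)$, $(3,2,4)$ and $(2,3,4)$ were settled in \cite{GLSS}, \cite{OM} and \cite{GSS2}, respectively.

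In this paper we prove Conjecture \ref{c2} in full (Theorem \ref{main}). Hence, for fixed $r>t\ge2$ and large $n$,
\[
R_c(C_n^{(r,t)})=n\quad\text{if and only if}\quad c\le r-t+1 .
\]
The proof uses compactness. Unlike \cite{O,OM}, it gives no explicit bound on $n$.

Section 2 treats a family of nearly extremal colorings. In Section 3 we split the shadow of each color into components, and show that in a counterexample every component has one of three obstructions. In Section 4 a fixed point argument shows that this is impossible. As in \cite{O,OM}, we often exclude many colors at once by means of a small set of vertices.

\section{\normalsize Hamiltonian $t$-tight Berge-cycles in nearly extremal colorings}

From now on $r>t\ge2$ are fixed and $c=r-t+1$. An \emph{edge} is always an $r$-set, and the edges are colored from $[c]=\{1,\dots,c\}$. The \emph{shadow $t$-graph} $G_i$ consists of the $t$-sets that lie in an edge of color $i$. We write $S+y$ for $S\cup\{y\}$, $T-x$ for $T\setminus\{x\}$, and $w(T)$ for $\sum_{x\in T}w(x)$. A \emph{window} of a sequence is a set of $t$ consecutive terms. A \emph{tight walk} in a $t$-graph is a sequence all of whose windows belong to it. A \emph{tight path} is a tight walk with distinct terms.

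We need the lopsided local lemma of Erd\H os and Spencer and of Lu and Sz\'ekely. The following form is \cite[Theorem 1.1]{HS}, with each event weighted by twice its probability.

\begin{lemma}\label{lll}
Choose finitely many bijections between finite sets uniformly and independently. Consider events each of which prescribes some of their values, and call two events related if they involve a common point of a domain or of a range. If, for each event, the probabilities of the events related to it (itself included) sum to at most $1/4$, then with positive probability no event occurs.
\end{lemma}

Given disjoint sets $A_1,\dots,A_k$, the \emph{type} of a subset $S$ of their union is $(|S\cap A_l|)_{l\in[k]}$. The unit vectors are denoted by $\be_1,\dots,\be_k$.

\begin{theorem}\label{ext}
There is $\varepsilon>0$ such that the following holds for every $c$-edge coloring of $K_n^r$ with $n$ large. Let $2\le k\le c$ and let $\bj=(j_1,\dots,j_k)$ consist of positive integers with sum $t$. Let $A_1,\dots,A_k$ be disjoint vertex sets with $|A_l|\ge(j_l/t-\varepsilon)n$, and let each of $A_{k+1},\dots,A_c$ consist of one vertex. Suppose that for all $b\in[k]$ and $l\in[c]\setminus\{b\}$, we have $S+a\notin G_l$ for all but an $\varepsilon$-fraction of the pairs $(S,a)$ with $S$ of type $\bj-\be_b$ and $a\in A_l$. Then there is a monochromatic Hamiltonian $t$-tight Berge-cycle.
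\end{theorem}

\begin{proof}
It suffices to consider a sequence of instances with $n\to\infty$ and $\varepsilon=o(1)$. Call a $t$-set \emph{$i$-rich} if it lies in at least $\binom rt$ edges of color $i$. By Hall's theorem, as in \cite{GSS1,OM}, it is enough to find a color $i$ and a cyclic order of all vertices in which every window is $i$-rich. A vertex $v$ \emph{fits $b$ in color $i$} if $S+v$ is $i$-rich for at least a third of the sets $S$ of type $\bj-\be_b$.

\begin{claim}\label{rich}
Let $i\in[k]$.
\begin{itemize}
\item[(a)] For $b,b'\in[k]$ with $b'\ne i$, all but $o(n^t)$ sets of type $\bj-\be_b+\be_{b'}$ are $i$-rich.
\item[(b)] Every vertex fits $i$ in color $i$.
\item[(c)] For $i'\in[k]\setminus\{i\}$, every vertex fits $i'$ in color $i$ or fits $i$ in color $i'$.
\end{itemize}
\end{claim}

Choose uniformly at random a set $T$ of type $\bj$ and vertices $x_b\in T\cap A_b$ and $a_l\in A_l$. With probability $1-o(1)$, no $a_l$ lies in $T$ and, for all $l\ne b$, no edge containing $T-x_b+a_l$ has color $l$. Note also that the edges of color $i$ containing a $t$-set $Q$ cover $O(1)$ vertices unless $Q$ is $i$-rich. Thus, if a random vertex $y$ takes each value with probability $O(1/n)$ given $Q$, then
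\[
\Pr(Q\text{ is $i$-rich})\ge\Pr(Q+y\text{ lies in an edge of color }i)-o(1).
\]
For (a), an edge containing $T$ and all $a_l$ with $l\ne i$ has color $i$ with probability $1-o(1)$. Take $Q=T-x_b+a_{b'}$ and $y=x_b$. For (b), the same holds for an edge containing $Q=T-x_i+v$ and all $a_l$ with $l\ne i$. Take $y=a_l$ for some $l\in[k]\setminus\{i\}$. For (c), an edge containing $T+v$ and all $a_l$ with $l\ne i,i'$ has color $i$ or $i'$ with probability $1-o(1)$. By symmetry, suppose that it has color $i$ with probability at least $1/2-o(1)$, and take $Q=T-x_{i'}+v$ and $y=x_{i'}$. This proves the claim.

\medskip
Let $D_i$ be the set of vertices that fit no $b\ne i$ in color $i$. By (c), the sets $D_1,\dots,D_k$ are disjoint. Fix $i$ with $|D_i|\le m:=\lfloor j_in/t\rfloor$. By (a) with $b=b'$, almost all sets of type $\bj$ are $i$-rich, so all but $o(n)$ vertices of each $A_b$ fit $b$ in color $i$. Using (b), we obtain a partition $B_1,\dots,B_k$ of all vertices such that $D_i\subseteq B_i$, $|B_i|=m$, $|B_b\triangle A_b|=o(n)$, and each vertex of $B_b$ fits $b$ in color $i$. Types now refer to this partition. Call the types in (a) \emph{allowed}.

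\begin{claim}
There is a cyclic word with $|B_b|$ letters $b$ for each $b\in[k]$, in which every window has an allowed type and all but $o(n)$ windows have type $\bj$.
\end{claim}

Put the letter $i$ at the positions $\lfloor sn/m\rfloor$, $0\le s<m$. Each window contains $\lfloor tm/n\rfloor$ or $\lceil tm/n\rceil$ of them, hence $j_i-1$ or $j_i$. Since $tm>j_in-t$, fewer than $t$ windows contain only $j_i-1$. Call these windows deficient. Let $N=\min_{b\ne i}\lfloor|B_b|/j_b\rfloor$. For each $b\ne i$ place $|B_b|-j_bN=o(n)$ surplus letters $b$ in free positions, so that no window gets two surplus letters and no deficient window gets one. Fill the remaining positions, in order, with $N$ copies of a fixed word that has $j_b$ letters $b$ for each $b\ne i$. A deficient window has type $\bj-\be_i+\be_{b'}$ with $b'\ne i$. A window with a surplus letter $b'$ has type $\bj-\be_b+\be_{b'}$ for some $b$. All others have type $\bj$. This proves the claim.

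\medskip
It remains to place the vertices of each $B_b$ at the positions of the letter $b$. Call a $t$-set \emph{poor} if it has an allowed type and is not $i$-rich. Choose $\eta=o(1)$ so that there are at most $\eta^2n^t$ poor sets. For $1\le q<t$, call a $q$-set \emph{bad} if it lies in more than $\eta n^{t-q}$ poor sets. There are $O(\eta n^q)$ bad $q$-sets.

Put the bad vertices at positions with the right letters, pairwise more than $4t$ apart, that lie only in windows of type $\bj$. For each bad vertex $v$ in turn, we fill the $t-1$ positions on either side of it. The two sides carry the same word, and a random filling of one side forms an $i$-rich set with $v$ with probability at least $1/4$. By $t-1$ applications of the Cauchy--Schwarz inequality, a random filling of both sides makes all windows through $v$ $i$-rich with probability at least $4^{-2^{t-1}}$. The probability that the $2t-2$ new vertices include a repetition, a used vertex or a bad set is $o(1)$. So a filling without these defects exists.

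Now assign the unused vertices of each $B_b$ to the free positions of $b$ by a random bijection. Take one event for each way of completing a window to a poor set. An event that prescribes $f$ positions has probability $O(n^{-f})$. The filled part of an incomplete window is not bad, so the events involving a given position have total probability $O(\eta)$. For a given unused vertex, the empty windows contribute $O(n\cdot\eta n^{t-1}\cdot n^{-t})=O(\eta)$, and each of the $O(\eta n)$ partly filled windows contributes $O(1/n)$. Lemma \ref{lll} gives an assignment with no poor window.
\end{proof}

\section{\normalsize Components of the shadow $t$-graphs}

In the rest of the paper we suppose, for a contradiction, that for infinitely many $n$ some $c$-edge coloring of $K_n^r$ has no monochromatic Hamiltonian $t$-tight Berge-cycle. Fix such colorings and a non-principal ultrafilter on these values of $n$. The phrase ``almost all $n$'' refers to this ultrafilter. Let $V$ be the ultraproduct of the vertex sets. Its $r$-subsets inherit a coloring, and we keep the notation $G_i$. Families of $t$-sets are identified with symmetric subsets of $V^t$.

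We use the following standard facts; see \cite{ES,Go}. Ultraproducts of sets or functions are called \emph{internal}. The normalized counting measures induce a complete probability measure $\mu$ on each $V^m$, the Loeb measure. It is invariant under permuting coordinates and satisfies Fubini's theorem. A measurable set differs from an internal set by a null set, and can be approximated from inside by internal sets. A bounded measurable function is almost everywhere (a.e.) the standard part of an internal function. Finally, we have \emph{saturation}: countably many internal conditions can be met simultaneously if any finitely many of them can. In particular, a countable cover of an internal set by internal sets has a finite subcover.

For measurable $E\subseteq V^m$, call $(x^0,\dots,x^h)\in(V^m)^{h+1}$ a \emph{blow-up in $E$} if $E$ contains every tuple whose $p$th entry is among $x^0_p,\dots,x^h_p$ for each $p$. By $m$ applications of H\"older's inequality, the blow-ups have measure at least $\mu(E)^{(h+1)^m}$. It follows that
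\begin{equation}\label{clone}
\text{a.e. $x^0\in E$ has a positive measure of extensions to a blow-up in $E$.}
\end{equation}
Indeed, apply the inequality to the set of those $x^0\in E$ for which this fails.

A measurable family $K\subseteq G_i$ is \emph{closed} if $S+y'\in K$ for a.e.\ $(S,y,y')\in V^{t+1}$ with $S+y\in K$ and $S+y'\in G_i$. The closed families form a $\sigma$-algebra on $G_i$. Its atoms with respect to $\mu$ are the \emph{components} of color $i$.

\begin{lemma}\label{small}
Up to a null set, $G_i$ is a disjoint union of countably many components. Those of measure at most $\eta$ have total measure at most $\eta^{2^{-t}}$.
\end{lemma}

\begin{proof}
Let $E$ be a disjoint union of countably many closed families $E_j$ of measure at most $\eta$. In a blow-up $(x^0,x^1)$ in $E$ we can pass from $x^0$ to $x^1$ within $E$ by changing one entry at a time. So a.e.\ blow-up has $x^0$ and $x^1$ in the same $E_j$, and $\mu(E)^{2^t}\le\sum_j\mu(E_j)^2\le\eta$. This gives the second statement. It also shows that the atomless part is null, since that part splits into arbitrarily small closed families.
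\end{proof}

A \emph{clique} in $K$ is a $(t+1)$-set all of whose $t$-subsets lie in $K$. The next proof follows the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, with a vertex exchange argument like that of Lo and Markstr\"om \cite{LM}. Combining connectivity, fractional matchings and aperiodicity is an idea from the Hamilton frameworks of Lang and Sanhueza-Matamala \cite{LS}.

\begin{theorem}\label{obs}
Every component $K$, say of color $i$, has one of the following properties.
\begin{itemize}
\item[(V)] There is a vertex $v_K$ such that $S+v_K\notin G_i$ for a.e.\ $(S,y)$ with $S+y\in K$.
\item[(W)] There is a measurable $w_K:V\to[-t,1]$ with essential supremum $1$ such that $\int w_K\ge0$ and $w_K(T)\le0$ for a.e.\ $T\in K$.
\item[(P)] The cliques in $K$ form a null set.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $K$ has none of them, and put $G=G_i$. We will find a Hamiltonian $t$-tight Berge-cycle of color $i$ for almost all $n$. For $t$-tuples $a,b$, write $a\Rightarrow b$ if, for some $\ell\ge t$, the tuples $z\in V^\ell$ for which $azb$ is a tight walk in $G$ have positive measure. By Fubini's theorem, $a\Rightarrow b$ whenever $a\Rightarrow b'\Rightarrow b$ for a positive measure of $b'$.

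\begin{claim}
We have $a\Rightarrow b$ for a.e.\ $(a,b)\in K\times K$.
\end{claim}

Let $D=\{b:a\Rightarrow b\}$. By \eqref{clone}, $\mu(D\cap K)>0$ for a.e.\ $a\in K$. Fix such an $a$ and an index $p\in[t]$. Let $E$ consist of the pairs $(b,y)$ with $b\in D$ and $b'\in G$, where $b'$ is $b$ with its $p$th entry replaced by $y$. If $((b,y),(b^1,y^1))$ is a blow-up in $E$, then $b^1\in D$ and $b^1b'$ is a tight walk. So \eqref{clone} gives $b'\in D$ for a.e.\ $(b,y)\in E$. Thus, a.e., replacing one entry within $G$ preserves membership in $D$.

Consequently the family $D^\cup$ of $t$-sets with some ordering in $D$ and the family $D^\cap$ of $t$-sets with all orderings in $D$ are both closed. As $K$ is an atom, $D^\cup$ contains almost all of $K$. So a.e.\ clique in $K$ contains a tuple of $D$. Any two ordered $t$-subsets of a $(t+1)$-set are linked by replacements of single entries, because the transpositions $(p,t+1)$ generate the symmetric group. Hence a.e.\ clique has all its $t$-subsets in $D^\cap$. Since (P) fails, $\mu(D^\cap\cap K)>0$, so $D^\cap$ contains almost all of $K$. This proves the claim.

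\medskip
Choose internal $t$-graphs $\Gamma_1\subseteq\Gamma_2\subseteq\cdots\subseteq K$ whose union $\Gamma$ is almost all of $K$, such that every tuple $a\in\Gamma$ satisfies $a\Rightarrow b$ and $b\Rightarrow a$ for a.e.\ $b\in K$. Then
\begin{equation}\label{conn}
a\Rightarrow b\quad\text{for all }a,b\in\Gamma .
\end{equation}
The \emph{ends} of a walk are its first and last $t$-tuples. An \emph{absorber} for a vertex $u$ is a tight walk in $G$ with at least $2t$ terms and with ends in $\Gamma$, whose terms together with $u$ can be rearranged into a tight walk with the same ends. Let $B$ be the set of vertices whose absorbers of some length have positive measure. It is a countable union of internal sets.

\begin{claim}\label{abs}
$B=V$.
\end{claim}

Apply \eqref{clone} to the set of cliques. For a.e.\ clique with last entry $y$, we get a positive measure of pairs of $t$-tuples $b^1,b^2\in\Gamma$ such that both $b^1b^2$ and $b^1yb^2$ are tight walks. By symmetry, a.e.\ clique is contained in $B$.

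For a vertex $u$, let $E_u=\{(S,y):S+y\in K,\ y\in B,\ S+u\in G\}$. We show that $\mu(E_u)>0$ implies $u\in B$. Take a blow-up $(b^0,b^1,b^2)$ in $E_u$ with $b^0,b^2\in\Gamma$, and let $y$ be the last entry of $b^1$. Take an absorber $z$ for $y$, and join the walk $b^0b^1b^2$ to $z$ by \eqref{conn}. The result is an absorber for $u$: put $u$ in the place of $y$, and let $z$ absorb $y$. Each choice has positive measure, so $u\in B$.

It follows that $\{T\in K:T\subseteq B\}$ is closed. This family has positive measure, so it is almost all of $K$. Since (V) fails, we now have $\mu(E_u)>0$ for every $u$. This proves the claim.

\begin{claim}\label{frac}
There is $\varepsilon_0>0$ such that for every $\varepsilon>0$ and all large $h$, the following holds for almost all $n$. If $|U|\ge(1-\varepsilon_0)n$ and $\sigma:U\to[0,1]$ satisfies $\sigma(T)\ge1$ for all but $n^t/h$ of the sets $T\in\Gamma_h$ inside $U$, then $\sigma(U)\ge|U|/t-\varepsilon n$.
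\end{claim}

Since (V) fails, saturation gives $\gamma>0$ such that, for every $v$, the pairs $(S,y)$ with $S+y\in K$ and $S+v\in G$ have measure at least $\gamma$. As $K$ is closed, $\mu\{S:S+v\in K\}\ge\gamma$ for a.e.\ $v$.

Suppose that the claim fails, and let $\varepsilon_0<\gamma/(2t)$. Saturation over $h$ gives $U$ with $\mu(U)\ge1-\varepsilon_0$ and a function $w=1/t-\sigma$ on $U$, such that $\int_Uw>0$ and $w(T)\le0$ for a.e.\ $T\in K$ inside $U$. Write $w^\pm=\max(\pm w,0)$. For a.e.\ $v\in U$, we have $w(v)\le w^-(S)$ on a set of tuples $S\in U^{t-1}$ of measure at least $\gamma/2$. Integrating, we see that the essential supremum $M>0$ of $w$ satisfies
\[
\gamma M/2\le t\int_Uw^-\le t\int_Uw^+ .
\]
Replace $w$ by $\max(w/M,-t)$ on $U$ and by $-t$ elsewhere. After a change on a null set, $w$ takes values in $[-t,1]$. It satisfies $w(T)\le0$ a.e.\ on $K$, $\int w\ge-t\varepsilon_0$ and $\int w^+\ge\gamma/(2t)$. Since $\varepsilon_0$ is arbitrary, saturation gives one such function with $\int w\ge0$. Dividing by its essential supremum and truncating at $-t$ again yields (W). This contradiction proves the claim.

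\medskip
We now return to finite $n$. By saturation, Claim \ref{abs} gives $h_0$ and $m_0$ such that each vertex has $\Omega(n^m)$ absorbers of some length $m\le m_0$, with ends in $\Gamma_{h_0}$ and with a common rearrangement. Likewise, by \eqref{conn}, any two tuples of $\Gamma_h$ are joined by $\Omega(n^\ell)$ walks with $\ell$ inner vertices, for some bounded $\ell\ge t$, with constants depending only on $h$. Choose $\alpha>0$ small in terms of $\varepsilon_0$, the constants for the absorbers and the constants for $\Gamma_{h_0}$. Put $\varepsilon=\alpha^3$ and take $h\ge h_0$ from Claim \ref{frac}.

\smallskip\noindent\emph{Distinct edges.} For each $T\in G$ fix an edge $e(T)\supseteq T$ of color $i$. Let every edge choose one of its $t$-subsets uniformly and independently, and let $G'$ consist of the sets $T$ chosen by $e(T)$. The map $e$ is injective on $G'$, so it suffices to find a Hamiltonian tight cycle in $G'$.

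Consider one of the above families of absorbers, or of connections between disjoint tuples. Its members are $\Omega(n^m)$ tuples of $m$ free vertices. Each has a bounded list of windows, namely those of both walks for an absorber, and those other than the two ends for a connection. Every listed window contains a free vertex, and any two differ in a free vertex. Hence all but $O(n^{m-1})$ members have distinct vertices and distinct edges $e(T)$. In expectation, a constant fraction of the members therefore have all listed windows in $G'$. The choice made by one edge affects $O(n^{m-1})$ members, and these numbers sum to $O(n^m)$ over all edges. By the bounded differences inequality, at least half the expected number survive with probability $1-e^{-\Omega(n)}$.

There are polynomially many families, so we may fix $G'$ for which this holds in all of them. By the same inequality and a union bound, we may also assume the following. For any $t$ disjoint vertex sets, $G'$ contains a $\binom rt^{-1}$-fraction of the sets of $\Gamma_h$ that cross them, up to an error $o(n^t)$. From now on all paths and absorbers are in $G'$.

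\smallskip\noindent\emph{The reservoir and the absorbing path.} Any two disjoint tuples of $\Gamma_h$ have $\Omega(n)$ internally disjoint connections. Taking each vertex with probability $1/\log n$, we obtain a set $Q$ of $o(n)$ vertices that contains the interiors of at least $\sqrt n$ of them for every such pair.

For each $m\le m_0$, select every $m$-tuple outside $Q$ with probability $\alpha n^{1-m}$. By the Chernoff and Markov inequalities, some outcome has $O(\alpha n)$ tuples, $O(\alpha^2n)$ intersecting pairs, and $\Omega(\alpha n)$ absorbers for every vertex. The implied constants do not depend on $\alpha$. Discard the tuples that meet another one or are not among our absorbers. Join the rest greedily outside $Q$, using the connections for $\Gamma_{h_0}$. We get a tight path $P_0$ on $O(\alpha n)$ vertices that can absorb any set of at most $\alpha^2n$ other vertices without changing its ends. The set $U$ of vertices outside $P_0$ and $Q$ has size at least $(1-\varepsilon_0)n$.

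\smallskip\noindent\emph{Covering $U$.} Let $\xi$ be much smaller than $\varepsilon$ and $1/h$. The weak hypergraph regularity lemma \cite{Ch} splits all but $\xi n$ vertices of $U$ into a bounded number of clusters of equal size $L$, so that all but $O(\xi n^t)$ sets of $\Gamma_h$ inside $U$ cross a useful $t$-set of clusters. Here \emph{useful} means that any subsets of these $t$ clusters, each of size at least $\xi L$, span density at least $\xi$ in $\Gamma_h$. An optimal fractional vertex cover of the useful $t$-sets defines a function $\sigma$ as in Claim \ref{frac}, with value $1$ outside the clusters. By linear programming duality, the useful $t$-sets have a fractional matching of total weight at least $(|U|/t-(\varepsilon+\xi)n)/L$.

For each useful $t$-set, of weight $\lambda$ say, remove disjoint tight paths in $G'\cap\Gamma_h$ that together use $\lfloor(1-\xi)\lambda L\rfloor$ vertices of each of its clusters. A bounded number of paths suffices. Indeed, every cluster keeps at least $\xi L$ unused vertices, so $\Omega(n^t)$ crossing sets are always available. Repeatedly deleting the sets through a $(t-1)$-set of small degree, and then extending greedily, gives a path on $\Omega(n)$ vertices. It visits the clusters cyclically and can be shortened to any smaller multiple of $t$.

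Join these paths and $P_0$ into a tight cycle through $Q$. It misses $O(\varepsilon n)\le\alpha^2n$ vertices, and $P_0$ absorbs them. So $G'$ has a Hamiltonian tight cycle, a contradiction.
\end{proof}

\section{\normalsize Monochromatic Hamiltonian $t$-tight Berge-cycles in arbitrary colorings}

Give each component one \emph{kind}, V, W or P, according to a property that it has in Theorem \ref{obs}, and fix the corresponding $v_K$ or $w_K$. Each of the following conditions on a finite set $Z\subseteq V$ excludes only null sets of tuples.
\begin{itemize}
\item[(G1)] Each $t$-subset of $Z$ in $G_i$ lies in exactly one component of color $i$, and two such sets with $t-1$ common points lie in the same one.
\item[(G2)] If $K$ has kind V and color $i$, then $v_K\notin Z$, and $T-x+v_K\notin G_i$ whenever $x\in T\subseteq Z$ and $T\in K$.
\item[(G3)] If $K$ has kind W, then $w_K(T)\le0$ for all $T\in K$ inside $Z$.
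\item[(G4)] $Z$ contains no clique of a component of kind P.
\item[(G5)] $Z$ avoids every null set of the form $\{w_K>a\}\cap\{w_{K'}>b\}$ with $a,b$ rational.
\end{itemize}
To these null sets we repeatedly add the sets of shorter tuples that have a non-null set of extensions into one of them. By Fubini's theorem the added sets are null too. Call $Z$ \emph{generic} if no tuple of distinct points of $Z$ lies in any of the resulting sets. If $Z$ is generic, then so is $Z+a$ for a.e.\ $a$. A \emph{new point} is a point added in this way to the generic set under discussion. It can be chosen in any set of positive measure.

Let $0<\rho<1$ and let $T$ be a generic $t$-set in a component $K$ of color $i$. If $K$ has kind W, assume that $w_K(T)\ge-\rho$. We define a \emph{blocker} for $(K,T)$ as follows. For kind V it is $v_K$, and for kind P it is any new point. For kind W it is any new point $a$ with $w_K(a)>\min_Tw_K+\rho$. Such points exist because $\min_Tw_K\le0$. By (G1)--(G4),
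\begin{equation}\label{block}
\text{no edge of color $i$ contains $T$ and a blocker for $(K,T)$.}
\end{equation}
For kind W, this is because exchanging the lightest point of $T$ for $a$ gives positive weight.

Call a generic $t$-set $T$ \emph{critical} if for each $i\in[c]$ it lies in a component $K_i$ of color $i$, and $w_{K_i}(T)\ge-\rho$ whenever $K_i$ has kind W.

\begin{lemma}\label{crit}
If $\rho$ is sufficiently small in terms of $r$, then there is no critical set.
\end{lemma}

\begin{proof}
Let $T$ be critical, and write $w_i$ and $v_i$ for $w_{K_i}$ and $v_{K_i}$. For kind W put $m_i=\min_Tw_i$ and $C_i=\{w_i>m_i+\rho\}$. For kind P put $C_i=V$. These sets have positive measure. Any two of them meet in a null set. Otherwise $c-1$ vertices would block all $c$ colors, although they lie in an edge together with $T$.

Suppose that some $K_i$, say $K_c$, has kind P. Then all the others have kind V. Let $y$ be a new point. For $i<c$, an edge containing $T+y$ and all $v_l$ with $l\ne i,c$ has color $i$ by \eqref{block}. So each $t$-subset $T'$ of $T+y$ lies in $K_1,\dots,K_{c-1}$. Then an edge containing $T'$ and $v_1,\dots,v_{c-1}$ has color $c$. Hence $T+y$ is a clique in $K_c$, contrary to (G4). Thus only the kinds V and W occur.

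Let $x\in T$. For kind V put $a_i=v_i$, and for kind W take a new point $a_i$ with $w_i(a_i)>1-\rho$. An edge containing $T-x$ and $a_1,\dots,a_c$ has some color $i$. By (G1)--(G3), $K_i$ has kind W and $w_i(T-x+a_i)\le0$. Therefore $w_i(x)>1-2\rho$ and $x\in C_i$. By (G5), $x$ lies in no other $C_l$.

Put $j_i=|T\cap C_i|$ for kind W and $j_i=0$ for kind V, so that $\sum_ij_i=t$. For kind W, the function $w_i$ exceeds $1-2\rho$ at $j_i$ points of $T$ and lies in $[m_i,m_i+\rho]$ at the others. Since $-\rho\le w_i(T)\le0$, we get $j_i<t$ and $m_i=-j_i/(t-j_i)+O(\rho)$. Let $u_i$ equal $1$ on $C_i$ and $-j_i/(t-j_i)$ elsewhere. Then $w_i\le u_i+O(\rho)$ on $V$, and $|w_i-u_i|=O(\rho)$ on $T$. In particular,
\[
0\le\int w_i\le\int u_i+O(\rho)=\frac{t\mu(C_i)-j_i}{t-j_i}+O(\rho).
\]
As $\sum_i\mu(C_i)\le1$, this forces $\mu(C_i)=j_i/t+O(\rho)$, and then $\int|w_i-u_i|=O(\rho)$.

Number the colors so that $j_l>0$ exactly for $l\le k$. Then $k\ge2$. For $l\le k$, let $A_l$ consist of the points that lie in $C_l$ and in no other $C_i$, and at which $|w_i-u_i|\le\sqrt\rho$ for all $i$ of kind W. Markov's inequality gives $\mu(A_l)\ge j_l/t-O(\sqrt\rho)$, and $T$ has type $\bj=(j_1,\dots,j_k)$. For $l>k$ put $A_l=\{v_l\}$, where for kind W we let $v_l$ be a new point with $w_l(v_l)>1/2$.

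We work inside generic sets that contain $T$ and these new points. Let $T'\in K_l$ have type $\bj$, and let $x\in T'\cap A_b$ with $b\in[k]\setminus\{l\}$. Let $a_l$ be a new point of $A_l$ if $l\le k$, and let $a_l=v_l$ otherwise. Then
\begin{equation}\label{forb}
T'-x+a_l\notin G_l .
\end{equation}
For kind V this is (G2). For kind W it follows from (G1) and (G3), because the set has $w_l$-weight at least $1/2-O(\sqrt\rho)>0$.

Suppose that $T'$ lies in all of $K_1,\dots,K_c$, and that $T''$ also has type $\bj$ and shares $t-1$ points with $T'$. Fix $i$ and take an edge containing $T''$ and all $a_l$ with $l\ne i$. If it had a color $l\ne i$, then $T''\in K_l$ by (G1), and \eqref{forb} would fail for $T''$. So it has color $i$, and $T''\in K_i$. Starting from $T$ and changing one point at a time, we conclude that a.e.\ set of type $\bj$ lies in every $K_i$.

By \eqref{forb}, for $l\ne b$ we now have $S+a\notin G_l$ for a.e.\ $S$ of type $\bj-\be_b$ and a.e.\ $a\in A_l$ (with $a=v_l$ if $l>k$). Change $A_1,\dots,A_k$ on null sets to make them internal and disjoint. For small $\rho$, the hypotheses of Theorem \ref{ext} then hold for almost all $n$, a contradiction.
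\end{proof}

Fix $\rho$ as in Lemma \ref{crit}.

\begin{lemma}\label{strict}
There is $\delta\in(0,1)$ with the following property. Let $S$ and $F$ be disjoint sets with generic union, $|S|=t-1$ and $|F|\le c$, and let $p$ be a probability distribution on $F$. Then some component $K$ of kind W contains a set $S+f$ with $f\in F$ and satisfies $\sum_{f\in F}p_f\,w_K(S+f)\le-\delta$.
\end{lemma}

\begin{proof}
Put $\kappa=\rho/(2ct)$ and list $F$ in decreasing order of $p_f$. Let $F'$ be the longest initial segment in which each value is at least $\kappa$ times the preceding one. Then $\pi=\min_{f\in F'}p_f\ge\kappa^c/c$, and $F\setminus F'$ has mass at most $\rho\pi/(2t)$.

Let $J$ be the set of colors $i$ such that $S+f\in G_i$ for all $f\in F'$. For $i\in J$ these sets lie in one component $K_i$. Suppose first that some $K_i$ of kind W has $w_{K_i}(S+f)<-\rho$ for some $f\in F'$. By (G3), the sum in the lemma is then at most $-\rho\pi+t\cdot\rho\pi/(2t)$. So we can take $\delta=\rho\kappa^c/(2c)$.

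Otherwise $J\ne[c]$, by Lemma \ref{crit}. For each $i\notin J$ choose $f_i\in F'$ with $S+f_i\notin G_i$, and let $T$ be one of the sets $S+f_i$. For each $i\in J$ choose a blocker $a_i$ for $(K_i,T)$. Some edge contains $S$ and these at most $c$ vertices $f_i$ and $a_i$. It can have no color, a contradiction.
\end{proof}

The next lemma is the topological ingredient. It is in the spirit of Karasev's topological central point theorem \cite{Ka}. We write $P^{(d)}$ for the union of the faces of dimension at most $d$ of a convex polytope $P$. Points of a simplicial complex are given by barycentric coordinates.

\begin{lemma}\label{fix}
Let $N$ be a finite simplicial complex of dimension at most $c-1$. For each vertex $K$ of $N$ let $\varphi_K$ be an affine function on $P$, and for $\lambda\in N$ put $\Psi_\lambda=\sum_K\lambda_K\varphi_K$. Then for every continuous $f:P^{(c)}\to N$ there is $z\in P^{(c-1)}$ with $\Psi_{f(z)}(z)=\max_P\Psi_{f(z)}$.
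\end{lemma}

\begin{proof}
The vectors orthogonal to a face of dimension at least $c$ form a subspace of codimension at least $c$. The gradients $\nabla\Psi_\lambda$ form a finite union of polytopes of dimension at most $c-1$. So there are arbitrarily small vectors $u$ for which the compact set $\{\nabla\Psi_\lambda+u:\lambda\in N\}$ has positive distance from all these subspaces.

For $\kappa>0$, let $g(\lambda)$ be the unique point of $P$ that maximizes $\Psi_\lambda(z)+\langle u,z\rangle-\kappa|z|^2$. The map $g$ is continuous. The vector $\nabla\Psi_\lambda+u-2\kappa g(\lambda)$ is orthogonal to the smallest face containing $g(\lambda)$. Hence $g(N)\subseteq P^{(c-1)}$ when $\kappa$ is small.

Since $P$ is contractible, cellular approximation shows that the inclusion $P^{(c-1)}\to P^{(c)}$ is null-homotopic. So $g\circ f:P^{(c)}\to P^{(c)}$ is null-homotopic and has Lefschetz number $1$. It therefore has a fixed point, which lies in $P^{(c-1)}$. Any limit point of these fixed points as $u,\kappa\to0$ is as required.
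\end{proof}

\begin{theorem}\label{main}
Let $r>t\ge2$ and let $n$ be sufficiently large. Then every edge coloring of $K_n^r$ with at most $r-t+1$ colors contains a monochromatic Hamiltonian $t$-tight Berge-cycle.
\end{theorem}

\begin{proof}
We derive a contradiction from the assumption made at the start of Section 3. Put $\theta=\delta/(t+1)$. For a component $K$ of kind W, define
\[
w'_K=w_K+\frac{\theta}{t+1}\,w_K^- .
\]
Then $w'_K\le1$ and $w'_K\le w_K+\theta$. Also $\int w'_K>0$, since $\int w_K\ge0$ and $w_K$ does not vanish a.e. If $T+y$ is a generic clique in $K$, then
\begin{equation}\label{tilt}
w'_K(T)+\theta w'_K(y)\le0 .
\end{equation}
To see this, let $-b\le0$ be the least value of $w_K$ on $T+y$. By (G3), $w_K(T+y)\le-b$. So $w_K(T)+\theta w_K(y)=(1-\theta)w_K(T)+\theta w_K(T+y)\le-\theta b$, and passing to $w'_K$ adds at most $\theta b$.

\begin{claim}\label{sample}
There are a finite generic set $X$ with $|X|>r$ and a finite set $\mathcal L$ of components with the following properties.
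\begin{itemize}
\item[(a)] Every component that contains a $t$-subset of $X$ belongs to $\mathcal L$.
\item[(b)] If $\psi$ is a linear combination of at most $c$ functions $w'_K$ with $K\in\mathcal L$, and $m$ is the $t$th largest value of $\psi$ on $X$ (counted with multiplicity), then $\mu\{\psi>m\}\le\theta/(t+\theta)$.
\end{itemize}
\end{claim}

Let $X$ consist of $s$ random points, where $s$ is large. It is almost surely generic. Let $\mathcal L$ consist of the components of measure at least $(4cs^t)^{-2^t}$, so that $|\mathcal L|=s^{O(1)}$. By Lemma \ref{small}, (a) fails with probability at most $1/4$.

For fixed $c$ functions, the sets $\{\psi>m\}$ with $m\in\mathbb R$ are preimages of half-spaces of $\mathbb R^c$, and half-spaces have VC-dimension $c+1$. By the Vapnik--Chervonenkis inequality \cite{VC}, with probability $1-s^{O(1)}e^{-\Omega(s)}$ the measure of each such set is within $\theta/(2t+2\theta)$ of the proportion of $X$ that it contains. The constants do not depend on the functions, for which there are $s^{O(1)}$ choices. The set in (b) contains fewer than $t$ points of $X$, so (b) holds with probability tending to $1$. This proves the claim.

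\medskip
By Lemma \ref{strict} and (a), $\mathcal L$ has a member of kind W. Let $\tau>0$ be the least value of $\int w'_K$ over these members. Partition $V$ into finitely many measurable cells on which each of their functions $w'_K$ varies by at most $\tau$. Let $Y$ consist of one new point from each cell of positive measure, so that $X\cup Y$ is generic. Let $E=\{v_K:K\in\mathcal L\text{ has kind V}\}$. Consider the polytope
\[
P=\Big\{(x,q)\in[0,1]^X\times[0,1]^{Y\cup E}:\ \sum_{u\in X}x_u=t,\ \sum_{y\in Y\cup E}q_y=1\Big\}.
\]
Its vertices correspond to the pairs $(T,y)$, where $T$ is a $t$-subset of $X$ and $y\in Y\cup E$. For $K\in\mathcal L$ define
\[
\varphi_K(x,q)=
\begin{cases}
\sum_{u\in X}x_uw'_K(u)+\theta\sum_{y\in Y}q_yw'_K(y)-t\sum_{v\in E}q_v&\text{for kind W},\\
q_{v_K}&\text{for kind V},\\
0&\text{for kind P}.
\end{cases}
\]

\begin{claim}\label{pos}
There is $\beta>0$ such that every convex combination $\sum_K\lambda_K\varphi_K$ involving at most $c$ components, all of kind V or W, has maximum at least $\beta$ on $P$.
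\end{claim}

By compactness it suffices to show that each maximum is positive. This is clear if only kind V occurs. Otherwise let $\Lambda=\sum\lambda_K>0$ and $\psi=\sum\lambda_Kw'_K$, both sums being over kind W. Let $M$ be the essential supremum of $\psi$, and let $m$ be as in Claim \ref{sample}(b). Then
\[
\Lambda\tau\le\int\psi\le\frac{tm+\theta M}{t+\theta}.
\]
The second inequality follows from (b) if $m\le M$, and from $\int\psi\le M$ otherwise. Let $T$ consist of $t$ points of $X$ with the largest values of $\psi$, and take $y\in Y$ with $\psi(y)\ge M-\Lambda\tau$. The value at $(T,y)$ is at least $tm+\theta M-\theta\Lambda\tau\ge t\Lambda\tau>0$. This proves the claim.

\medskip
For $z=(x,q)\in P$ put $I=\{u:x_u=1\}$ and $F=\{u:0<x_u<1\}$. If $|I|=t-1$, the only \emph{anchor} of $z$ is $I$. Otherwise the anchors are all $(t-1)$-subsets of $I\cup F$. A component $K$ is \emph{admissible} at $z$ if every anchor lies in a $t$-subset of $X$ that belongs to $K$. Admissible components belong to $\mathcal L$.

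\begin{claim}\label{label}
Every $z\in P^{(c)}$ has an admissible component $K$. If $z\in P^{(c-1)}$, then $K$ can be chosen of kind V or W and with $\varphi_K(z)\le0$.
\end{claim}

\noindent\textbf{Case 1.} $|I|\ge t-1$.

Any $t$-set $T$ with $I\subseteq T\subseteq X$ lies in a component, and this component is admissible. If $z\in P^{(c-1)}$, then $x$ is the sum of the indicator of a $(t-1)$-set $S\subseteq I$ and a probability distribution on at most $c$ other points. The component $K$ given by Lemma \ref{strict} is admissible, and $\varphi_K(z)\le-\delta+t\theta+\theta=0$.

\medskip\noindent\textbf{Case 2.} $|I|\le t-2$.

Here $|I\cup F|\ge t+1$. Let $Z$ be the support of $q$. The smallest face containing $z$ has dimension $|F|+|Z|-2$. Hence $|I\cup F|\le(t-2)+(c+1)=r$, and if $z\in P^{(c-1)}$ then even $|I\cup F\cup Z|\le r$. Take an edge $R$ that contains $I\cup F$, and also contains $Z$ if $z\in P^{(c-1)}$. By (G1), all $t$-subsets of $R\cap(X\cup Y)$ lie in one component $K$ of the color of $R$. It is admissible, and by (G4) it does not have kind P.

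Suppose that $z\in P^{(c-1)}$. If $K$ has kind V, then $v_K\notin R$ by (G2), so $\varphi_K(z)=0$. If $K$ has kind W, write $z$ as a convex combination of vertices $(T,y)$ with $T\subseteq I\cup F$ and $y\in Z$. At each of them $\varphi_K\le0$, by \eqref{tilt} if $y\in Y$ and by $w'_K(T)\le t$ if $y\in E$. This proves the claim.

\medskip
Refine the barycentric subdivision of $P^{(c)}$ until each $\varphi_K$ varies by less than $\beta$ on every simplex. Label each vertex of this triangulation by a component given by Claim \ref{label}.

The vertices of any simplex have a common anchor. Indeed, the smallest faces of $P$ containing them form a chain, along which $I$ decreases and $I\cup F$ increases. If one of the vertices has $|I|=t-1$, then its set $I$ is an anchor of them all. Otherwise any $(t-1)$-subset of the smallest set $I\cup F$ is. By (G1), it follows that two labels of the same color on one simplex are equal.

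Let $N$ be the complex on $\mathcal L$ whose simplices are the sets of components with pairwise distinct colors. It has dimension at most $c-1$, and the labeling defines a simplicial map $f:P^{(c)}\to N$. Let $z\in P^{(c-1)}$ be given by Lemma \ref{fix}. The smallest simplex of the triangulation containing $z$ lies in $P^{(c-1)}$. So each of its labels $K$ has kind V or W and satisfies $\varphi_K(z)<\beta$. Therefore
\[
\max_P\Psi_{f(z)}=\Psi_{f(z)}(z)<\beta,
\]
which contradicts Claim \ref{pos}.
\end{proof}

\end{document}
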